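\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\bS}{\mathbf S}
\newcommand{\JPW}{\mathbf{JPW}}
\newcommand{\La}{\mathbf{La}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}

\title{A short proof of the periplectic supersymmetry\\ of determinantal syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sam proved that the linear strands of the J\'ozefiak--Pragacz--Weyman resolutions are irreducible representations of the periplectic Lie superalgebra. We give a short elementary proof. The action is given by explicit derivations of the Koszul complex and is checked by multiplying matrices. Irreducibility follows by applying one odd root vector to a highest weight vector. The same argument covers Pfaffians and generic minors.
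\end{abstract}

\section{Introduction}

\subsection{The theorem}

Let $K$ be a field of characteristic $0$. Fix $n\ge1$ and a sign $\eps=\pm1$. Let $\fg$ be the Lie superalgebra of matrices
\[
\begin{pmatrix} a&b\\ c&-a^T\end{pmatrix}\in\gl(n|n),
\qquad b^T=-\eps b,\quad c^T=\eps c .
\]
The blocks $c,a,b$ form the graded pieces $\fg_{-1},\fg_0,\fg_1$, and we name a homogeneous element by its block. We have $\fg_0=\gl(U)$ with $U=K^n$, and
\begin{equation}\label{eq:brackets}
[a,b]=ab+ba^T,\qquad [a,c]=-a^Tc-ca,\qquad [b,c]=bc\in\fg_0,\qquad [b,b']=[c,c']=0.
\end{equation}
In particular $\fg_1\subset U\otimes U$ as a $\fg_0$-module. For $\eps=1$ this is the periplectic superalgebra $\pe(n)$ as defined in \cite{Sam}, where $U$ is called $E^*$. For $\eps=-1$ it is $\pe(n)$ with the grading reversed.

Let $B=K[X]$ be the coordinate ring of $\fg_{-1}$, so that $X=\eps X^T$ is a generic symmetric or skew-symmetric matrix. Let $\fm$ be the ideal generated by its entries. Fix $m\ge1$, even if $\eps=-1$, and put $r=m-\eps$. Choose an invertible $m\times m$ matrix $J=\eps J^T$, and let $Z$ be an $n\times m$ matrix of indeterminates. The orthogonal or symplectic Lie algebra
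\[
\fh=\{\xi\in\gl_m : \xi J+J\xi^T=0\}
\]
acts on $K[Z]$ by the derivations $D_\xi Z=Z\xi$. Its ring of invariants
\[
R=K[Z]^{\fh}
\]
is a graded $B$-module via $X\mapsto Q:=ZJZ^T$, where $\deg Z=1$ and $\deg X=2$.

Classical invariant theory identifies $R$. For $\eps=-1$ it is the coordinate ring of the skew-symmetric matrices of rank $\le m$. For $\eps=1$ it is $R^+\oplus R^-$. Here $R^+$ is the coordinate ring of the symmetric matrices of rank $\le m$, and $R^-$ is the module of polynomials on which $\mathrm O(m)$ acts by the determinant.

The terms of the minimal free resolution $(F,\partial)$ of $R$ are also classical. For $s\ge0$ and a partition $\alpha$ with $\ell(\alpha)\le s$ and transpose $\alpha^\dagger$, put
\[
P_{r,s}(\alpha)=(s+\alpha_1,\dots,s+\alpha_s,\ s^r,\ \alpha^\dagger_1,\alpha^\dagger_2,\dots),
\qquad
\JPW^{r,s}_k=\bigoplus_{|\alpha|=k,\ \ell(\alpha)\le s}\bS_{P_{r,s}(\alpha)}U .
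\]
Then, as $\gl(U)$-modules,
\begin{equation}\label{eq:jpw}
\Tor^B(R,K)=F/\fm F\cong\bigoplus_{s,k\ge0}\JPW^{r,s}_k,
\end{equation}
with $\JPW^{r,s}_k$ in homological degree $k+s(s-\eps)/2$. For $\eps=1$, the even $s$ come from $R^+$ and the odd $s$ from $R^-$. See \cite{JPW} and \cite[\S\S6.3--6.4]{W}, as recalled in \cite[\S3.1]{Sam}, or \cite[\S\S3--4]{SSW} for a treatment of all $m$. Remark~\ref{rem:slice} compares conventions when $m$ is odd.

The differential induces a map $F/\fm F\to\fm F/\fm^2F=(\fm/\fm^2)\otimes F/\fm F$. Evaluating it at $X=c\in\fg_{-1}$ gives an operator $\Phi(c)$ on $F/\fm F$. The spaces $\JPW^{r,s}_\bullet$ with these operators are the \emph{linear strands} of $F$.

\begin{theorem}[Sam]\label{thm:main}
The action of $\fg_0$ on $\JPW^{r,s}_\bullet$ extends to a $\mathbf Z$-graded representation of $\fg$ in which each $c\in\fg_{-1}$ acts by $\Phi(c)$. This representation is irreducible whenever it is nonzero.
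\end{theorem}

For $\eps=1$ all $r,s\ge0$ occur, and this is \cite[Theorem 3.4]{Sam}. A graded representation is called a ``2-sided complex'' there, and the action of $\fg_1$ is denoted $\Phi'$. The case $\eps=-1$ is the Pfaffian variant indicated at the end of \cite[\S3]{Sam}.

\subsection{Previous proofs}

The analogous theorem for generic matrices and the general linear superalgebra is due to Pragacz and Weyman \cite{PW}, and was developed further by Akin and Weyman \cite{AW}.

Sam \cite{Sam} proved Theorem~\ref{thm:main} and reproved the generic case. He constructs trace and evaluation maps on Schur complexes and forms a subquotient. He then uses the Littlewood--Richardson rule to locate each $\bS_{P_{r,s}(\alpha)}U$ in it, and shows that the maps between neighbouring summands are nonzero. Finally he builds a surjection onto the strand by induction, using linear exactness of the strand.

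For generic matrices, Raicu and Weyman \cite{RW} obtained the action for every invariant ideal, using Kac modules and the Bernstein--Gelfand--Gelfand correspondence. Sam and Snowden gave a geometric explanation of the action by computing the cohomology of super Grassmannians \cite{SS1} and of periplectic Grassmannians \cite{SS2}. The periplectic computation uses Kempf collapsings, normality criteria for splitting rings, and the degeneration of a spectral sequence. I know of no treatments of the periplectic case other than \cite{Sam} and \cite{SS2}.

\subsection{What is new}

The contribution of this paper is the proof, which has two independent parts.

\begin{itemize}
\item \emph{Existence} (\S\ref{sec:exist}). Let $\Theta$ be the matrix of exterior variables of the Koszul complex of $R$. Then $b\in\fg_1$ acts by the derivation
\[
\Theta\mapsto\Theta b\Theta,\qquad Z\mapsto\Theta bZ .
\]
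All relations are checked on the two matrices $\Theta$ and $Z$, for all $r$, $s$ and $\eps$ at once.
\item \emph{Irreducibility} (\S\ref{sec:irr}). \emph{Every} graded $\fg$-module with the $\fg_0$-character of $\JPW^{r,s}_\bullet$ is irreducible. So no map between Schur functors has to be computed.
\end{itemize}

We use \eqref{eq:jpw}, which is needed to state the theorem and is likewise the starting point of \cite{Sam}. Beyond that we use only Pieri's rule, basic highest weight theory for $\gl_n$, and the fact that Koszul homology computes Tor. We assume no nonvanishing or exactness property of $\Phi$, and no result on representations of superalgebras. In \S\ref{sec:generic} we prove the generic case in the same way.

Three ideas are borrowed. Putting the action on the Koszul complex (or its dual) before taking homology is the approach of \cite{RW} for generic matrices. The formula $\Theta\mapsto\Theta b\Theta$ is the familiar infinitesimal fractional linear transformation on a big cell of a Grassmannian. Identity \eqref{eq:odd} below is the one underlying odd reflections, as in \cite{PS}.

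\section{The action}\label{sec:exist}

Let $\Theta=\eps\Theta^T$ be an $n\times n$ matrix of anticommuting variables, one for each variable of $B$. Put $\Omega=\Lambda[\Theta]\otimes K[Z]$. A derivation of this supercommutative algebra is determined by its values on $\Theta$ and $Z$; we apply derivations to matrices entrywise. There are two sign rules. An odd derivation satisfies $D(uv)=D(u)v+(-1)^{|u|}uD(v)$, and two matrices $M,N$ with odd entries satisfy $(MN)^T=-N^TM^T$.

Define even derivations $\rho(a)$, $D_\xi$ and odd derivations $\rho(b)$, $\rho(c)$, $d$ by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|cc}
 & \rho(a) & \rho(b) & \rho(c) & d & D_\xi\\ \hline
\Theta\mapsto & a^T\Theta+\Theta a & \Theta b\Theta & -c & Q & 0\\
Z\mapsto & a^TZ & \Theta bZ & 0 & 0 & Z\xi
\end{array}
\]
These are well defined because every matrix in the first row has the same symmetry as $\Theta$. For instance, $(\Theta b\Theta)^T=-\Theta^Tb^T\Theta^T=\eps\,\Theta b\Theta$.

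Each $D_\xi$ with $\xi\in\fh$ commutes with $d$, since $D_\xi Q=Z(\xi J+J\xi^T)Z^T=0$. It also commutes with $\rho(a),\rho(b),\rho(c)$, since left and right multiplications of $Z$ commute. So these operators and $d$ all preserve
\[
C=\Omega^{\fh}=\Lambda[\Theta]\otimes R .
\]
The complex $(C,d)$ is the Koszul complex of the $B$-module $R$, and $\rho(\fg_0)$ is the natural action of $\gl(U)$ on it.

\begin{lemma}\label{lem:rep}
$\rho$ is a representation of $\fg$ on $\Omega$.
\end{lemma}

\begin{proof}
The supercommutator of two derivations is a derivation, and so is the square of an odd derivation. It therefore suffices to check \eqref{eq:brackets} on $\Theta$ and $Z$. Let $Y$ stand for either of these two matrices. Then
\begin{align*}
[\rho(a),\rho(b)]Y&=\Theta(ab+ba^T)Y=\rho([a,b])Y,\\
\rho(b)^2Y&=(\Theta b\Theta)bY-\Theta b(\Theta bY)=0 .
\end{align*}
Clearly $\rho(c)^2=0$. Polarizing gives $[\rho(b),\rho(b')]=[\rho(c),\rho(c')]=0$. Finally,
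\begin{align*}
[\rho(a),\rho(c)]\Theta&=a^Tc+ca, & [\rho(a),\rho(c)]Z&=0,\\
[\rho(b),\rho(c)]\Theta&=-cb\,\Theta+\Theta\,bc, & [\rho(b),\rho(c)]Z&=-cb\,Z .
\end{align*}
The first line is $\rho([a,c])$. The second is $\rho([b,c])$, because $(bc)^T=-cb$.
\end{proof}

\begin{lemma}\label{lem:d}
On $C$, the differential $d$ supercommutes with $\rho(\fg)$.
\end{lemma}

\begin{proof}
The derivations $[d,\rho(a)]$ and $[d,\rho(c)]$ vanish on $\Theta$ and $Z$, so they are zero. Put $\Delta=d\rho(b)+\rho(b)d$. Since $(\Theta bZ)^T=-Z^Tb\Theta$, we have $\rho(b)Q=\Theta bQ-Qb\Theta$. Hence
\[
\Delta\Theta=(Qb\Theta-\Theta bQ)+(\Theta bQ-Qb\Theta)=0,
\qquad
\Delta Z=QbZ=Z\xi,\quad\text{where }\xi=JZ^TbZ .
\]
Now
\[
\xi J+J\xi^T=JZ^T(b+\eps b^T)ZJ=0 .
\]
Thus $\xi=\sum_i f_i\xi_i$ with $f_i\in K[Z]$ and $\xi_i\in\fh$. The derivations $\Delta$ and $\sum_i f_iD_{\xi_i}$ agree on $\Theta$ and $Z$, so they are equal. Therefore $\Delta$ kills $C=\Omega^\fh$.
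\end{proof}

So $\fg$ acts on $H(C)=\Tor^B(R,K)$. The next lemma is standard, and we include its proof to fix the sign.

\begin{lemma}\label{lem:phi}
On $\Tor^B(R,K)$ we have $\rho(c)=\Phi(c)$.
\end{lemma}

\begin{proof}
Write $x_l,\theta_l,c_l$ for corresponding independent entries of $X,\Theta,c$. Give $\Lambda[\Theta]\otimes F$ the total differential $\partial+\sum_l x_l\,\partial/\partial\theta_l$, where $\partial$ anticommutes with the $\theta_l$. The two descriptions of Tor are identified by the usual quasi-isomorphisms
\[
C\longleftarrow\Lambda[\Theta]\otimes F\longrightarrow F/\fm F .
\]
The operator $\rho(c)=-\sum_l c_l\,\partial/\partial\theta_l$ also acts on the middle complex. It anticommutes with the differential and is compatible with the left arrow.

Represent a class by a cycle $u=f+\sum_l\theta_lf_l+(\text{higher terms in }\Theta)$, with $f,f_l\in F$. Its image in $F/\fm F$ is $\bar f$. The $\Theta$-free part of the cycle condition reads $\partial f=-\sum_l x_lf_l$. Hence $\Phi(c)\bar f=-\sum_l c_l\bar f_l$, and this is the image of $\rho(c)u$.
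\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{thm:main}]
The operators $\rho(\fg)$ preserve the degree in $Z$, and $d$ raises it by $2$. So $H(C)$ is a direct sum of $\fg$-modules indexed by $Z$-degree, and $\fg_i$ shifts homological degree by $i$. The identity matrix in $\fg_0$ acts by the $Z$-degree plus twice the homological degree. Hence the summand $\JPW^{r,s}_k$ of \eqref{eq:jpw} has $Z$-degree
\[
\bigl(s(s+r)+2k\bigr)-\bigl(2k+s(s-\eps)\bigr)=sm .
\]
As $m\ge1$, the strand $\JPW^{r,s}_\bullet$ is exactly the part of $H(C)$ of $Z$-degree $sm$. It is thus a graded $\fg$-module, and $\fg_{-1}$ acts by $\Phi$ by Lemma~\ref{lem:phi}.
\end{proof}

\section{Irreducibility}\label{sec:irr}

The following lemma completes the proof of Theorem~\ref{thm:main}. We write $e_{ij}$ for matrix units and $\delta_1,\dots,\delta_n$ for the weights of $U$.

\begin{lemma}\label{lem:irr}
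Let $r,s\ge0$. Let $L$ be a nonzero graded $\fg$-module with $L_k\cong\JPW^{r,s}_k$ as $\fg_0$-modules for all $k$. Then $L$ is irreducible.
\end{lemma}

\begin{proof}
The identity matrix in $\fg_0$ acts on the $L_k$ by distinct scalars, so submodules and quotients of $L$ are graded. We show that every nonzero submodule or quotient $N$ has $N_0\ne0$. This suffices: $L_0$ is an irreducible $\fg_0$-module, so a submodule and the corresponding quotient cannot both be nonzero in degree $0$.

Suppose that the lowest degree of $N$ is $k>0$. Then $N_k$ contains a highest weight vector $v$ of weight $\mu=P_{r,s}(\alpha)$ with $\alpha\neq\varnothing$. Put $j=\ell(\alpha)+1$. Then $2\le j\le s+1\le\ell(\mu)\le n$, and $\mu_j\le s<\mu_1$. Take
\[
b=e_{1j}-\eps e_{j1},\qquad c=e_{j1}+\eps e_{1j},\qquad\text{so that}\quad [b,c]=e_{11}-e_{jj}.
\]
Since $cv\in N_{k-1}=0$, we get
\begin{equation}\label{eq:odd}
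c(bv)=[b,c]v=(\mu_1-\mu_j)v\ne0 .
\end{equation}
So $bv$ is a nonzero vector of weight $\mu+\delta_1+\delta_j$ in the image of $\fg_1\otimes\bS_\mu U\to N_{k+1}$. This weight occurs in some constituent $\bS_\nu U$ of the image.

Since $\fg_1\subset U\otimes U$, Pieri's rule shows that $\nu$ is obtained from $\mu$ by adding two boxes. Since $\nu$ dominates every weight of $\bS_\nu U$, we have $\nu_1+\dots+\nu_j\ge\mu_1+\dots+\mu_j+2$. So \emph{both boxes lie in the first $j$ rows}.

On the other hand, $\bS_\nu U$ occurs in $L_{k+1}$, so $\nu=P_{r,s}(\beta)$ with $\ell(\beta)\le s$ and $|\beta|=k+1$. Comparing the first $s$ rows shows that $\beta$ is $\alpha$ with one box added, say in column $t$. One box of $\nu/\mu$ then lies in row $s+r+t$. Hence
\[
s+r+t\le j=\ell(\alpha)+1\le s+1 .
\]
This forces $t=1$ and $\ell(\alpha)=s$. But then $\ell(\beta)=s+1$, a contradiction.
\end{proof}

\section{Generic matrices}\label{sec:generic}

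Now let $\fg=\gl(q|p)$, with elements $\left(\begin{smallmatrix}a&b\\ c&a'\end{smallmatrix}\right)$. The block $c\in\fg_{-1}$ has size $p\times q$, and $b\in\fg_1$. Let $A=K[X]$ be the coordinate ring of $\fg_{-1}$. Fix $r\ge1$, and let $I$ be the ideal of minors of $X$ of size $r+1$. For $\ell(\alpha),\ell(\beta)\le s$ put
\[
P(\alpha,\beta)=(s+\alpha_1,\dots,s+\alpha_s,\ s^r,\ \beta^\dagger),
\qquad
\La^{r,s}_k=\bigoplus_{|\alpha|+|\beta|=k}\bS_{P(\alpha,\beta)}(K^p)^*\otimes\bS_{P(\beta,\alpha)}K^q .
\]
Lascoux's formula \cite{L}, \cite[\S6.1]{W} says that $\Tor^A(A/I,K)\cong\bigoplus_{s,k}\La^{r,s}_k$ as $\fg_0$-modules, with $\La^{r,s}_k$ in homological degree $s^2+k$. Define $\Phi$ from the minimal free resolution as before.

\begin{theorem}[{\cite{PW}, \cite[Theorem 4.3]{Sam}}]
The action of $\fg_0$ on $\La^{r,s}_\bullet$ extends to a graded representation of $\gl(q|p)$ in which $\fg_{-1}$ acts by $\Phi$. It is irreducible whenever it is nonzero.
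\end{theorem}

\begin{proof}
\emph{Existence.} Let $\Theta$ be a $p\times q$ matrix of anticommuting variables. On $\Lambda[\Theta]\otimes A$ define derivations by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|c}
 & \rho(a,a') & \rho(b) & \rho(c) & d\\ \hline
\Theta\mapsto & \Theta a-a'\Theta & \Theta b\Theta & -c & X\\
X\mapsto & Xa-a'X & \Theta bX-Xb\Theta & 0 & 0
\end{array}
\]
The second row is chosen so that $[d,\rho(y)]\Theta=0$ for each homogeneous $y\in\fg$. Now a derivation that supercommutes with $d$ and kills $\Theta$ also kills $X=d\Theta$, and so is zero. Since $d^2=0$, this applies to $[d,\rho(y)]$, which therefore vanishes. It then applies to $[\rho(y),\rho(y')]-\rho([y,y'])$, which kills $\Theta$ by the computation of Lemma~\ref{lem:rep} with $-a'$ in place of $a^T$. So $\rho$ is an action of $\fg$ on the Koszul complex of $A$.

On $A$, each $\rho(y)$ is a $\Lambda[\Theta]$-linear combination of infinitesimal row and column operations, and these preserve $I$. So the action passes to the Koszul complex $\Lambda[\Theta]\otimes A/I$. It preserves the degree in $X$, and the homology in $X$-degree $sr$ is $\La^{r,s}_\bullet$. The proof of Lemma~\ref{lem:phi} applies unchanged.

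\emph{Irreducibility.} The element $(a,a')=(1,0)$ separates the degrees, and $\La^{r,s}_0$ is $\fg_0$-irreducible. As in Lemma~\ref{lem:irr}, it suffices to rule out a nonzero submodule or quotient $N$ with lowest degree $k>0$. Take a highest weight vector $v\in N_k$, of weight $(\mu;\nu)=(P(\alpha,\beta);P(\beta,\alpha))$. For $c=e_{ij}$ and $b=e_{ji}$ we have $c(bv)=(\nu_j-\mu_i)v$, and $bv$ has weight $(\mu+\delta_i;\nu+\delta_j)$.

If $\alpha\ne\varnothing$, take $(i,j)=(1,s+1)$. Then $\nu_j-\mu_i=-\alpha_1$, so $bv\ne0$. By Pieri's rule and dominance, some constituent of $\La^{r,s}_{k+1}$ arises by adding one box to $\mu$ in row $1$ and one box to $\nu$ in a row $\le s+1$. But adding a box to $\alpha$ adds a box to $\nu$ in a row $>s+r\ge s+1$. This is a contradiction. If $\beta\neq\varnothing$, argue symmetrically with $(i,j)=(s+1,1)$.
\end{proof}

\section{Remarks}

We return to the notation of \S\S1--3.

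\begin{remark}[Conventions]\label{rem:slice}
Let $\eps=1$. For even $m$, the module $R^-$ is the module $M_2$ of \cite[Remark 3.3]{Sam}. For odd $m$, the strands with $s$ odd are defined in \cite[\S3.1]{Sam} from the module $M_2$ for $(n+1,m+1)$ by the localization trick of \cite[\S6.3]{W}. This amounts to restricting that module to the slice of matrices $\operatorname{diag}(X,1)$.

The restriction is again our $R^-$. Indeed, the preimage of the slice in the space of $(n+1)\times(m+1)$ matrices consists of a unit vector together with $n$ vectors orthogonal to it. This is the homogeneous bundle $\mathrm O(m+1)\times^{\mathrm O(m)}\mathrm{Mat}_{n\times m}$. The functions on it that transform by $\det$ under $\mathrm O(m+1)$ correspond to the functions on the fibre that transform by $\det$ under $\mathrm O(m)$.
\end{remark}

\begin{remark}[Uniqueness]
The action of $\fg_1$ in Theorem~\ref{thm:main} is unique, so $\rho(b)$ is a formula for Sam's $\Phi'$. To see this, note that a vector of degree $k>0$ killed by $\fg_{-1}$ generates a submodule in degrees $\ge k$, and hence is zero by irreducibility. The identity $c(bv)=[b,c]v-b(cv)$ therefore determines $bv$ by induction on the degree of $v$.
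\end{remark}

\begin{remark}[Two by-products]
Since $\fg$ acts on $C$ by derivations, it acts by derivations on the algebra $\Tor^B(R,K)$. The Tor algebras of determinantal rings are studied in \cite{SVW}.

Also, on $K[Z]$ the derivation $\rho(b)$ is a $\Lambda[\Theta]$-linear combination of the $\rho(a)$. It therefore preserves $\Lambda[\Theta]\otimes M$ for every $\gl(U)$-stable $B$-submodule $M\subset R$. For $m\ge n$ the map $B\to R$ is injective. So $\fg$ acts on the linear strands of $\Tor^B(B/I,K)$ for every $\gl(U)$-stable ideal $I\subset B$. This is the periplectic analogue of the theorem of \cite{RW}.
\end{remark}

\end{document}
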